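\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsp}{\mathfrak{sp}}
\def\Re{\operatorname{Re}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
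\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{Independence of $L$-values of weakly holomorphic forms and of mock modular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Critical $L$-values of weakly holomorphic cusp forms of weight $k>2$, and coefficients of mock modular forms of weight $2-k$, are generally expected to be transcendental. Apart from complex multiplication and some examples of small weight, even their irrationality is open. We prove that these numbers are algebraically independent in any prescribed degree, in every even weight $k\ge 4$, for almost all characters of $\Gamma_0(2)$ attached to rational powers of the Hauptmodul. Among the characters of order at most $Q$, the number of exceptions is bounded by a power of $\log Q$. The proof combines an interpolation determinant with the computation of the Galois group of a recurrence satisfied by the $L$-values.
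\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A modular form with poles at the cusps has no convergent Dirichlet series, but it still has $L$-values. They were defined by regularization in \cite{BFK}, placed in a general framework in \cite{DLRR}, and evaluated at all integers by Diamantis and Rolen \cite{DR}, who raised the question of their arithmetic meaning. At critical points they are periods and quasi-periods of modular motives \cite{BH}, and the same numbers govern the coefficients of harmonic Maass forms \cite{Fo}. The basic arithmetic problem is to decide which algebraic relations they satisfy. In this paper we solve that problem, in bounded degree, for almost all members of an infinite family of characters.

Let $\Gamma:=\Gamma_0(2)$, let $q^\nu:=e^{2\pi i\nu z}$, and consider the Hauptmodul
$$t(z):=\frac{\Delta(2z)}{\Delta(z)}=q\prod_{l\ge1}(1+q^l)^{24}.$$
For $\alpha\in\Q\cap(0,1)$, the function $t^\alpha=q^\alpha(1+\cdots)$ transforms under $\Gamma$ with a character $\chi_\alpha$, whose order is the denominator of $\alpha$. We fix an even weight $k\ge4$ and set
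$$g:=\lfloor k/4\rfloor,\qquad n:=2g.$$
For even $w$, let $S_w^!(\alpha):=t^\alpha M_w^!(\Gamma)$ be the space of weakly holomorphic forms of weight $w$ and character $\chi_\alpha$. They have no constant terms, so they are all weakly holomorphic cusp forms. We call $f=\sum_\nu a_f(\nu)q^\nu\in S_k^!(\alpha)$ \emph{rational} if all $a_f(\nu)$ are rational. We call it \emph{exact} if it lies in $D^{k-1}S_{2-k}^!(\alpha)$, where $D:=q\,d/dq$. Modulo exact forms, $S_k^!(\alpha)$ has dimension $n$.

Let $W:=\frac1{\sqrt2}\sm0&-1\\2&0\esm$, and let $E_s$ be the generalized exponential integral. As in \cite{BFK,DR}, the critical $L$-values of $f$ are the numbers
\begin{equation}\label{defL}
\Lambda(f,m):=2^{-m/2}\Big(\sum_\nu a_f(\nu)E_{1-m}(\sqrt2\pi\nu)+i^k\sum_\nu a_{f|_kW}(\nu)E_{1-k+m}(\sqrt2\pi\nu)\Big)
\end{equation}
for integers $1\le m\le k-1$. If $f$ is a holomorphic cusp form, then $\Lambda(f,m)=\int_0^\infty f(iy)y^{m-1}dy$.

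Fix an integer $\delta\ge1$. We say that $z_1,\dots,z_l\in\C$ are \emph{$\delta$-independent} if no non-zero polynomial with rational coefficients and degree at most $\delta$ vanishes at $(\pi,z_1,\dots,z_l)$. No bound is placed on the coefficients. In particular, neither a $z_i$ nor a quotient $z_i/z_j$ with $i\ne j$ is then algebraic of degree at most $\delta$. A statement holds for \emph{almost all} $\alpha$ if it fails for at most $C(\log Q)^C$ of the $\alpha$ with denominator at most $Q$, for all $Q\ge3$, where $C$ depends only on $k$ and $\delta$. The total number of such $\alpha$ is about $3Q^2/\pi^2$.

Our main result is Theorem~\ref{main}. We state two of its consequences here.

\begin{theorem}\label{thmL}
For almost all $\alpha$, the following hold.
\begin{enumerate}
\item[(i)] Let $h_1,\dots,h_n\in S_k^!(\alpha)$ be rational and linearly independent modulo exact forms. Then, for each $1\le m\le k-1$, the values $\Lambda(h_1,m),\dots,\Lambda(h_n,m)$ are $\delta$-independent. In particular, a rational form with one rational critical value is exact.
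\item[(ii)] Let $f\in S_k^!(\alpha)$ be rational and not exact. Then some $n$ of the values $\Lambda(f,1),\dots,\Lambda(f,k-1)$ are $\delta$-independent. If $k\ge8$, then any two of them are $\delta$-independent.
\end{enumerate}
\end{theorem}

For example, for almost all $\alpha$, six of the eleven critical values of the cusp form $\Delta(z)^{1-\alpha}\Delta(2z)^\alpha$ are $\delta$-independent, and so are any two.

\begin{theorem}\label{thmmock}
For almost all $\alpha$, the following holds. Let $F$ be a harmonic Maass form of weight $2-k$ and character $\chi_\alpha$ which is not weakly holomorphic, vanishes at the cusp $0$, and has a rational principal part at $\infty$. If $\sum_\nu c^+(\nu)q^\nu$ is its holomorphic part, then
$$c^+(\alpha),\ c^+(\alpha+1),\ \dots,\ c^+(\alpha+g-1)$$
are $\delta$-independent.
\end{theorem}

The number $n$ in Theorem~\ref{thmL}(i) is optimal, because exact forms have vanishing critical values. The number $g$ in Theorem~\ref{thmmock} is also optimal: every $c^+(\nu)$ is a rational linear combination of $1$ and the $g$ coefficients listed.

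\begin{remark}
These results fall short of the conjectures in two respects. The exceptional set depends on $\delta$, so we do not prove transcendence. We also cannot certify that a given $\alpha$ lies outside it. In particular, we prove nothing about the trivial character, or about the finitely many $\chi_\alpha$ whose kernel is a congruence subgroup. Non-critical values, such as the central value of $j$ in \cite{DR}, are not treated.
\end{remark}

\section{Context and motivation}

In weight $2$, critical values are periods of abelian integrals, and classical transcendence theory applies to them. In higher weight there is no comparable tool, except for forms with complex multiplication. Kohnen \cite{Ko} formulated transcendence conjectures for the periods of cusp forms, but to our knowledge even the irrationality of $\Lambda(\Delta,5)/\Lambda(\Delta,6)$ is open. Bruinier, Ono and Rhoades \cite{BOR} proved that suitably normalized harmonic Maass forms attached to CM newforms have holomorphic parts with algebraic coefficients. Without CM, transcendental coefficients are expected (see also \cite{Fo}). Theorems~\ref{thmL} and~\ref{thmmock} are bounded-degree analogues of these two expectations for the characters $\chi_\alpha$.

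The closest earlier work goes back to Beukers' modular interpretation \cite{Be} of Ap\'ery's proof. Multiplying a form by powers of a modular function and reducing modulo exact forms produces a linear recurrence. Golyshev and Zagier \cite{GZ} studied such a recurrence at non-integral arguments in connection with quasi-periods. Au \cite{Au} has recently developed the construction systematically, including characters and denominator bounds. Lemmas~\ref{rec} and~\ref{height} below are instances of these ideas. The irrationality results of \cite{Be,Au} concern particular forms of small weight. They need linear forms that decay faster than the denominators $\operatorname{lcm}(1,\dots,l)^{k-1}$ grow.

We avoid that requirement by using many characters at once. A relation at $\alpha$ is carried by the recurrence to $\alpha+1,\alpha+2,\dots$. The $L$-values are meromorphic in $\alpha$, so relations in many classes modulo $\Z$ give many interpolation points in each unit interval. The analytic gain grows with the number of classes, while the arithmetic cost grows only with the logarithm of their denominators.

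The tools are classical. We use Schneider's method in the form of an interpolation determinant \cite{La}, and a zero estimate modelled on Shidlovskii's lemma. We also compare Hilbert functions, as in the theory of $E$- and $G$-functions \cite{Sh,An}. Bounded-degree versions of the period conjecture for fibres of algebraic families are studied in \cite{An,BBU}. Here the parameter is an exponent rather than a point of an algebraic base. Our computation of the Galois group uses the algebraic Mellin transform of \cite{LS}, and follows the pattern of Katz's arguments over finite fields \cite{Ka}.

Section~\ref{prelim} sets up the recurrence, and Section~\ref{galois} determines its Galois group. The main theorem is proved in Section~\ref{mainS}. Theorems~\ref{thmL} and~\ref{thmmock} are deduced in Section~\ref{appl}.

\section{Forms with character and their $L$-values}\label{prelim}

The group $\Gamma$ is generated, up to sign, by $\sm1&1\\0&1\esm$ and its conjugate under $W$. The function $t$ identifies $\Gamma\backslash\HH$ with $\C^\times$. There is one elliptic point $\rho=(1+i)/2$, of order $2$. For $x\in\C$, we define $t^x$ using the branch of $\log t$ which is real on the imaginary axis. Then $t^x(Wz)=2^{-12x}t^{-x}(z)$. The definitions of $S_w^!(x)$ and $\Lambda(f,m)$ make sense for all $x\in\C\setminus\Z$, since $E_{1-m}(u)$ is $e^{-u}$ times a polynomial in $1/u$. We omit the weight from the slash operator.

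Let $F_4:=\eta(z)^{16}/\eta(2z)^8$, and let $F_2:=1+24\sum_{l\ge1}\big(\sum_{d\mid l,\ d\text{ odd}}d\big)q^l$ be the generator of $M_2(\Gamma)$. We have $F_4|W=64\,tF_4$ and $F_2|W=-F_2$. For $w=4a+2\epsilon$ with $a\in\Z$ and $\epsilon\in\{0,1\}$, put $F_w:=F_4^aF_2^\epsilon$. Then $M_w^!(\Gamma)=F_w\,\C[t,t^{-1}]$. Hence, with
$$f_x:=t^xF_k=q^x(1+\cdots),$$
the forms $f_{x+j}$ ($j\in\Z$) are a basis of $S_k^!(x)$. They satisfy
\begin{equation}\label{fW}
f_x|W=i^k2^{6g-12x}f_{g-x}.
\end{equation}
For $0<\alpha<1$, the forms $f_\alpha,\dots,f_{\alpha+g-1}$ are therefore a basis of the subspace $S_k(\alpha)$ of holomorphic cusp forms. They are positive on the imaginary axis.

For $f\in S_k^!(x)$, let $\widetilde f:=\sum_\nu a_f(\nu)\nu^{1-k}q^\nu$, and put $\kappa:=-(2\pi i)^{k-1}/(k-2)!$. The next lemma is the version with character of a formula of \cite{BFK}.

\begin{lemma}\label{period}
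For $x\notin\Z$ and $f\in S_k^!(x)$, we have
\begin{equation}\label{per}
\widetilde f-\widetilde{f|W}\,\big|_{2-k}W=\kappa\sum_{m=1}^{k-1}\binom{k-2}{m-1}i^m\Lambda(f,m)(-z)^{k-1-m}.
\end{equation}
The form $f$ is exact if and only if all its critical values vanish.
\end{lemma}

\begin{proof}
It suffices to prove \eqref{per} for $f=f_x$. Both sides are meromorphic in $x$, so we may assume that $0<\Re x<g$. Then $f_x$ decays at both cusps. The two terms on the left are the integrals of $\kappa f_x(w)(w-z)^{k-2}dw$ from $z$ to $i\infty$ and from $z$ to $0$, which gives \eqref{per}.

If $f=D^{k-1}\phi$, then $\widetilde f=\phi$, and $\widetilde{f|W}=\phi|W$ by Bol's identity. So the left side vanishes. Conversely, if it vanishes, then $\widetilde f$ transforms in weight $2-k$, with the character of $t^x$, under both generators of $\Gamma$. It is meromorphic at both cusps, so it lies in $S^!_{2-k}(x)$.
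\end{proof}

\begin{lemma}\label{growth}
Let $y_m(x):=\Lambda(f_x,m)$. The function $\sin(\pi x)^{k-1}y_m(x)$ is entire of exponential type. The function $y_1$ has at most simple poles at the integers $j<g$, and it has a pole of order $k-1$ at $g$.
\end{lemma}

\begin{proof}
For $\Re x>0$, let $I_m(x):=\int_{1/\sqrt2}^\infty f_x(iy)y^{m-1}dy$. Termwise integration continues $I_m$ meromorphically. Its poles lie at the integers $\le0$ and have order at most $m$, with equality at $0$. By \eqref{defL} and \eqref{fW},
$$y_m(x)=I_m(x)+2^{k/2-m+6g-12x}I_{k-m}(g-x).$$
This gives the statements about poles.

To bound $I_m$, use $t$ as the variable of integration. For a small fixed $t_1>0$, the range $t\ge t_1$ contributes an entire function of exponential type. The remaining range contributes
$$\sum_{l<m}\int_0^{t_1}t^{x-1}(\log t)^l\psi_l(t)\,dt,$$
with $\psi_l$ holomorphic on $|t|\le2t_1$. Integrating the Taylor series of $\psi_l$ termwise, we see that the continuation of this expression is $O\big(t_1^{\Re x}\max(1,\operatorname{dist}(x,\Z)^{-m})\big)$.
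\end{proof}

\begin{lemma}\label{rec}
There are $c_0,\dots,c_n\in\Q[x]$ such that
\begin{equation}\label{bol}
D^{k-1}(t^xF_{2-k})=\sum_{j=0}^nc_j(x)f_{x+j}.
\end{equation}
Here $c_0=x^{k-1}$, and $c_n$ is a non-zero rational multiple of $(x+g)^{k-1}$.
\end{lemma}

\begin{proof}
By Bol's identity, $t^{-x}D^{k-1}(t^xF_{2-k})$ is a polynomial in $x$ with coefficients in $F_k\,\Q[t,t^{-1}]$. This gives \eqref{bol} with a finite sum over $j\in\Z$. The leading term at $\infty$ shows that $j\ge0$ and determines $c_0$. After applying $W$, the left side begins with $\pm2^{-12x-6g}(x+g)^{k-1}q^{-x-g}$. By \eqref{fW}, this shows that $j\le2g$ and determines $c_n$.
\end{proof}

Write $\equiv$ for congruence modulo exact forms, and let $\mathbf f(x)$ be the column with entries $f_x,\dots,f_{x+n-1}$. By Lemma~\ref{rec}, these entries span $S_k^!(x)$ modulo exact forms for $x\notin\Z$, and
$$\mathbf f(x+1)\equiv A(x)\mathbf f(x).$$
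Here $A$ is the companion matrix with last row $(-c_0/c_n,\dots,-c_{n-1}/c_n)$.

We next adapt the usual pairing on weakly holomorphic forms \cite{BGKO,BH}. For $f\in S_k^!(x)$ and $h\in S_k^!(-x)$, define the finite sum
$$[f,h]:=\sum_\nu a_f(\nu)a_h(-\nu)\nu^{1-k}=-[h,f].$$
On $S_k^!(x)$ we then have the alternating form
$$\langle f,h\rangle:=[f,h|W]-[h,f|W].$$
If $f=D^{k-1}\phi$, then $\langle f,h\rangle$ is the sum of the constant terms of $\phi\cdot(h|W)\in M_2^!(\Gamma)$ at the two cusps. This sum vanishes by the residue theorem, so the form is defined modulo exact forms.

Let $\cR\subset\Q(x)$ be the ring of rational functions with poles only at integers and at infinity. Let $J:=\sm0&I_g\\-I_g&0\esm$, and let $\GSp_n$ be the group of similitudes of $J$.

\begin{lemma}\label{symp}
There is a matrix $\Pi=\sm I_g&0\\0&*\esm\in\GL_n(\cR)$ such that the entries of $\mathbf e(x):=\Pi(x)\mathbf f(x)$ have Gram matrix $2^{-12x}J$. In particular, for $x\notin\Z$ they are a basis of $S_k^!(x)$ modulo exact forms.
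\end{lemma}

\begin{proof}
By \eqref{fW}, for integers $j$ and $l$ we have
\begin{equation}\label{gram}
2^{12x}[f_{x+j},f_{x+l}|W]=i^k2^{6g-12l}\sum_{a=j}^{l-g}\frac{a_{f_{x+j}}(x+a)\,a_{f_{g-x-l}}(-x-a)}{(x+a)^{k-1}}.
\end{equation}
The numerators lie in $\Q[x]$. The sum is empty if $l-j<g$, and it equals $(x+j)^{1-k}$ if $l-j=g$. Thus the Gram matrix of $\mathbf f(x)$ is $2^{-12x}\sm0&X\\-X^T&0\esm$, where $X$ is triangular over $\cR$ with units on the diagonal. We take the lower block of $\Pi$ to be $(X^T)^{-1}$.
\end{proof}

Let $Y(x)$ be the $n\times(k-1)$ matrix whose rows are the critical values of the entries of $\mathbf e(x)$. Put $B(x):=\Pi(x+1)A(x)\Pi(x)^{-1}$. Then $\mathbf e(x+1)\equiv B(x)\mathbf e(x)$, and hence
\begin{equation}\label{system}
Y(x+1)=B(x)Y(x),\qquad BJB^T=2^{-12}J,\qquad B\in\GSp_n(\cR).
\end{equation}
We write $B_j(x):=B(x+j-1)\cdots B(x)$. We say that a rational matrix has \emph{height} at most $H$ if it can be written with a common denominator so that the denominator and all numerators have absolute value at most $H$.

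\begin{lemma}\label{height}
Let $\alpha\in\Q\cap(0,1)$ have denominator $b\le Q$, let $L\ge1$, and let $0\le j\le L$. Then $B_j(\alpha)$ and its inverse have height $Q^{O(L)}$, where the implied constant depends only on $k$.
\end{lemma}

\begin{proof}
Since $B_j^{-1}=2^{12j}JB_j^TJ^{-1}$, it suffices to treat $B_j(\alpha)$. The matrix of pairings between $\mathbf e(\alpha+j)$ and $\mathbf e(\alpha)$ is $2^{-12\alpha}B_j(\alpha)J$, and the values of $\Pi$ involved have height $(QL)^{O(1)}$. So it is enough to bound the size and a common denominator of the numbers \eqref{gram}, with $x=\alpha$ and indices between $0$ and $L':=L+n$.

For $\beta\in\frac1b\Z$ and $a\ge0$, we have
\begin{equation}\label{binom}
b^{2a}\binom\beta a\in\Z.
\end{equation}
Indeed, the binomial coefficient is integral at primes not dividing $b$, and $\ord_p(a!)\le a$. Since $t/q$ and $F_k$ lie in $1+q\Z[[q]]$, it follows that $b^{2a}a_{f_\beta}(\beta+a)\in\Z$. Cauchy's inequality on $|q|=1/2$ gives $|a_{f_\beta}(\beta+a)|\le e^{O(L)}$ when $a$ and $|\beta|$ are $O(L)$.

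It remains to find a common denominator of the numbers $1/(\alpha+a)$ for $0\le a\le L'$. Let $\varpi:=(L'+1)\binom{\alpha+L'}{L'+1}$, so that $0<\varpi\le L'+1$. Then
$$\frac{\varpi}{\alpha+a}=\binom{\alpha+a-1}{a}\binom{\alpha+L'}{L'-a}\binom{L'}{a}^{-1},$$
and $\binom{L'}a$ divides $\operatorname{lcm}(1,\dots,L')=e^{O(L)}$. Therefore $b^{2L'+2}\operatorname{lcm}(1,\dots,L')\,\varpi$ is an integer of size $Q^{O(L)}$ which clears all these denominators.
\end{proof}

\section{The Galois group of the recurrence}\label{galois}

Let $\cD$ be the ring generated over $\C$ by $x$ and $\sigma^{\pm1}$, with $\sigma x=(x+1)\sigma$. Put
$$\cL:=\sum_{j=0}^nc_j(x)\sigma^j,\qquad\cM:=\C(x)\otimes_{\C[x]}\cD/\cD\cL.$$
The basis $1,\sigma,\dots,\sigma^{n-1}$ identifies $\cM$ with the space of row vectors $\C(x)^n$, on which $\sigma$ acts by $v(x)\mapsto v(x+1)A(x)$.

\begin{lemma}\label{irred}
For each $e\ge1$, the only $\sigma^e$-stable $\C(x)$-subspaces of $\cM$ are $0$ and $\cM$.
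\end{lemma}

\begin{proof}
Put $\theta:=t\,d/dt$. We let $\cD$ act on meromorphic functions on $\HH$, with $x$ acting as $-\theta$ and $\sigma$ as multiplication by $t$. This action commutes with that of $\Gamma$. Let $V$ be the space of polynomials in $z$ of degree at most $k-2$. For $p\in V$, set
$$u_p:=F_k\,p\,\frac{dz}{d\log t},\qquad\text{so that}\quad u_p\circ\gamma=u_{p|_{2-k}\gamma}\quad(\gamma\in\Gamma).$$
Integration by parts gives $D^{k-1}(t^xF_{2-k})\,p\,dz=d(t^x\psi)$, where $\psi$ is a polynomial in $x$ whose coefficients are functions of $z$. By \eqref{bol}, this says that $\sum_jc_j(x)t^ju_p=x\psi+\theta\psi$, as polynomials in $x$. The substitution $x^lv\mapsto(-\theta)^lv$ kills the right side. Hence $\cL u_p=0$ for all $p\in V$.

We claim the following. \emph{Let $\mu\in\cD$, and suppose that the functions $\mu u_p$ are not all zero. If a non-zero operator $\cK=\sum_{j=0}^sp_j(x)\sigma^{ej}\in\cD$ kills all of them, then $s\ge n$.}

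Since $V$ is an irreducible $\Gamma$-module, the map $p\mapsto\mu u_p$ is injective. An elliptic element fixing $\rho$ acts on $(z-\rho)^a(z-\bar\rho)^{k-2-a}$ by $(-1)^{k/2-1-a}$. Its $(-1)$-eigenspace in $V$ therefore has dimension $n$. For $p$ in this eigenspace, $\mu u_p$ is an odd meromorphic function of the local coordinate $(t-t_0)^{1/2}$ at $\rho$, where $t_0:=t(\rho)\ne0$. Thus $\cK$ has solutions with $n$ distinct leading exponents in $\frac12+\Z$ at $t_0$.

Write $\cK=\sum_{l=0}^ra_l(t)(d/dt)^l$, with $r=\max_j\deg p_j$. Then $a_r$ is $t^r$ times a non-zero polynomial of degree at most $s$ in $t^e$. So $\ord_{t_0}a_r\le s$, and
$$\omega:=\max_l(l-\ord_{t_0}a_l)\ge r-s.$$
The leading exponents are roots of the indicial polynomial. This is a non-trivial linear combination of the polynomials $X(X-1)\cdots(X-l+1)$ with $l-\ord_{t_0}a_l=\omega$. It has degree at most $r$, and it vanishes at the integers $0\le X<\omega$. Hence it has at most $r-\max(\omega,0)\le s$ non-integral roots. This proves the claim.

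Now let $\cM'\ne0$ be a $\sigma^e$-stable subspace of dimension $s$. Choose a non-zero element $\mu=\sum_{j<n}p_j(x)\sigma^j$ of $\cM'$ with polynomial coefficients. The claim, applied to the functions $u_p$ with $e=1$, shows that the $\mu u_p$ are not all zero. The elements $\mu,\sigma^e\mu,\dots,\sigma^{es}\mu$ are dependent in $\cM$. So $\cK\mu\in\cD\cL$ for some $\cK$ as in the claim, and therefore $s\ge n$.
\end{proof}

We recall three facts about the Galois group $G\subset\GL_n(\C)$ of a difference system with matrix $B\in\GL_n(\C(x))$. They can be found in \cite[Chapter~1]{PS}.
\begin{enumerate}
\item[(a)] If $B\in H(\C(x))$ for a connected algebraic subgroup $H$ of $\GL_n$, then one may choose the fundamental matrix in $H$, and then $G\subset H$.
\item[(b)] There is $S\in\GL_n(\C(x))$ such that $B'(x):=S(x+1)B(x)S(x)^{-1}\in G(\C(x))$.
\item[(c)] In every module obtained from the system by tensor constructions and subquotients, the difference submodules correspond to the $G$-stable subspaces of the solution space.
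\end{enumerate}

\begin{proposition}\label{group}
The Galois group of \eqref{system} over $\C(x)$ is $\GSp_n(\C)$.
\end{proposition}

\begin{proof}
By (a), $G\subset\GSp_n(\C)$. Let $G^0$ be the identity component of $G$, and let $e:=[G:G^0]$. All shifts of $B'$ lie in the same component of $G$, so a product of $e$ consecutive shifts lies in $G^0(\C(x))$. By Lemma~\ref{irred}, $G^0$ acts irreducibly on $\C^n$. In particular, it is reductive.

We now produce a cocharacter of $G^0$. Let $\cO:=\C[[x]]$ and
$$X(x):=A(x)A(x-1)\cdots A(x-g).$$
By Lemma~\ref{rec}, $A(x-j)\in\GL_n(\cO)$ for all integers $j\ne0,g$. The matrices $A(x)$ and $A(x-g)^{-1}$ have entries in $\cO$ and cokernels isomorphic to $\cO/x^{k-1}\cO$. Thus $A(x)\cO^n$ is contained in both $\cO^n$ and $X\cO^n$, with cyclic quotients, and $\det X$ is a unit. It follows that the elementary divisors of $X$ are $x^a,1,\dots,1,x^{-a}$ for some $a\ge0$.

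The column $\mathbf y(x):=(y_1(x+j))_{0\le j<n}$ satisfies $\mathbf y(x+1)=X(x)\mathbf y(x-g)$. By Lemma~\ref{growth}, $\mathbf y(x+1)$ has a pole of order $k-1$ at $0$, while $\mathbf y(x-g)$ has at most a simple pole there. Hence $a>0$.

Let $N$ be a large multiple of $e$. Then $B'(x+N-1)\cdots B'(x-N)$ lies in $G^0(\C((x)))$ and in $\GL_n(\cO)\,X\,\GL_n(\cO)$. By the Cartan decomposition, it lies in $G^0(\cO)\lambda(x)G^0(\cO)$ for some cocharacter $\lambda$ of $G^0$. The weights of $\lambda$ must be $a,0,\dots,0,-a$.

Let $\fg:=\operatorname{Lie}(G)\cap\fsp_n$. It acts irreducibly, since the centre of $G^0$ consists of scalars. It contains a semisimple element $h$ with eigenvalues $1,0,\dots,0,-1$. If $n=2$, irreducibility already gives $\fg=\fsp_2$. Suppose that $n>2$. Grade $\fg$ and $\fsp_n$ by the eigenvalues of $\operatorname{ad}h$, and let $v$ be an eigenvector of $h$ with eigenvalue $1$. The part of $\fg$ of degree $\ge0$ preserves $\C v$. So irreducibility and the Poincar\'e--Birkhoff--Witt theorem give $\fg_{-1}v=\ker h$. Since $(\fsp_n)_{-1}$ has dimension $n-2$, we obtain $\fg_{-1}=(\fsp_n)_{-1}$. Likewise $\fg_1=(\fsp_n)_1$. These two spaces form the odd part of $\fsp_n$, so the subalgebra they generate is a non-zero ideal. Hence $\fg=\fsp_n$ and $G\supset\Sp_n(\C)$.

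Finally, $\det G$ is infinite. Otherwise, by (b), a positive power of $\det B=2^{-12g}$ would have the form $r(x)/r(x+1)$ with $r\in\C(x)^\times$. Letting $x\to\infty$ shows that this is impossible.
\end{proof}

From now on, $G:=\GSp_n(\C)$. We will use Proposition~\ref{group} in the following form, which results from (a) and (c).
\begin{itemize}
\item[$(*)$] Let $\cP$ be a finite-dimensional $G$-stable space of regular functions on a $G$-variety. Let $\sigma$ act on $\C(x)\otimes\cP$ by $(\sigma P)(x,u):=P(x+1,B(x)u)$. Then every $\sigma$-stable $\C(x)$-subspace has the form $\C(x)\otimes\cP'$, where $\cP'\subset\cP$ is $G$-stable.
\end{itemize}

\section{The main theorem}\label{mainS}

Fix $\delta\ge1$ and a non-zero finite-dimensional $\Q$-subspace $\cV\subset\C$, with basis $\xi_1,\dots,\xi_s$.

\begin{definition}\label{exc}
A number $\alpha\in\Q\cap(0,1)$ is \emph{exceptional} if there is a polynomial $\Phi$ on the space of $n\times(k-1)$ matrices, of degree at most $\delta$ and with coefficients in $\cV$, such that
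$$\Phi(Y(\alpha))=0\qquad\text{but}\qquad\Phi(\tau Y(\alpha))\ne0\quad\text{for some }\tau\in G.$$
\end{definition}

We will bound the number of exceptional $\alpha$ with denominator at most $Q$, where $Q\ge3$. In this section, $C_1,C_2,\dots$ denote positive constants depending only on $k$, $\delta$ and $s$.

Let $U$ be the $\Q$-space of $s$-tuples $u=(u_1,\dots,u_s)$ of polynomials on $n\times(k-1)$ matrices, with rational coefficients and degree at most $\delta$. We use their coefficients as coordinates, and put $r:=\dim U$. The group $G$ acts on $U_\C$ by $(\tau u)(X):=u(\tau^{-1}X)$. By Lemma~\ref{growth}, there is an integer $C_0$ such that the linear form
$$\ell_x(u):=\sin(\pi x)^{C_0}\sum_{i=1}^s\xi_i\,u_i(Y(x))$$
on $U_\C$ has entire coefficients of size $O(e^{C_1|x|})$.

For each exceptional $\alpha$ with denominator at most $Q$, choose $\Phi$ as in Definition~\ref{exc}, and let $u_\alpha\in U$ be the corresponding tuple. Then $\ell_\alpha$ does not vanish identically on $Gu_\alpha$. Put $u_{\alpha,j}:=B_j(\alpha)u_\alpha\in U$. By \eqref{system},
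\begin{equation}\label{vanish}
\ell_{\alpha+j}(u_{\alpha,j})=0\qquad(j\ge0).
\end{equation}

For a set $S$ of such $\alpha$, let $\cP_d(S)$ be the space of functions on $\bigcup_{\alpha\in S}\C^\times Gu_\alpha$ induced by homogeneous polynomials of degree $d$ on $U_\C$. Let $h_d(S)$ be its dimension. We introduce the parameters
$$K:=\lceil C_2\log Q\rceil,\qquad H:=(K^2+1)^r,\qquad R:=K^4H^2.$$
The constant $C_2\ge100$ is taken large in terms of $r$ and the other constants, none of which depends on it. In particular, we assume that $2^K>H$. Note that $h_d(S)\le H$ for $d\le K^2$.

We suppose, for a contradiction, that
\begin{equation}\label{hyp}
\text{more than $K^2HR$ exceptional $\alpha$ have denominator at most $Q$.}
\end{equation}

\begin{lemma}\label{prune}
There are a non-empty set $S$ of these $\alpha$ and an integer $1\le d\le K^2$ with the following properties.
\begin{enumerate}
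\item[(i)] For each non-zero element of $\cP_d(S)$, there are more than $R$ elements $\alpha\in S$ such that it does not vanish identically on $Gu_\alpha$.
\item[(ii)] Multiplication by $\ell_x$ is an injection $\cP_{d-1}(S)\to\cP_d(S)$ for all $x$ outside a discrete set.
\item[(iii)] We have $h_d(S)-h_{d-1}(S)\le h_d(S)/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with all the $\alpha$ in \eqref{hyp}. Whenever removing at most $R$ elements lowers some $h_d$ with $1\le d\le K^2$, remove them. This can happen at most $K^2H$ times. We are left with a non-empty set $S$ for which (i) holds for all $1\le d\le K^2$.

For $\alpha\in S$, there is $\tau\in G$ such that the entire function $x\mapsto\ell_x(\tau u_\alpha)$ is non-zero at $x=\alpha$. So, for $x$ outside a discrete set, $\ell_x$ vanishes identically on none of the irreducible sets $\C^\times Gu_\alpha$. This gives (ii) for all $d\ge1$.

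Finally, $h_0(S)=1$ and $(1+1/K)^{K^2}\ge2^K>H$. Hence $h_d(S)\le(1+1/K)h_{d-1}(S)$ for some $1\le d\le K^2$. Together with (ii), this gives (iii).
\end{proof}

Fix such $S$ and $d$. Put $h:=h_d(S)$ and $h':=h_{d-1}(S)$, and choose monomials $\mu_1,\dots,\mu_h$ which form a basis of $\cP_d(S)$. From now on, $L$ is an integer which is large in terms of all the data chosen so far, and
$$M:=\lfloor RL/(2h)\rfloor,\qquad N:=hM.$$
Since $R\ge K^4h^2$, we have
\begin{equation}\label{Mlarge}
M\ge K^4hL/3.
\end{equation}

\begin{lemma}\label{zero}
Let $P\in\C[x]\otimes\cP_d(S)$ have degree less than $M$ in $x$. If $P(\alpha+j,u_{\alpha,j})=0$ for all $\alpha\in S$ and $0\le j<L$, then $P=0$.
\end{lemma}

\begin{proof}
Suppose that $P\ne0$. By $(*)$, the $\C(x)$-span of $P,\sigma P,\sigma^2P,\dots$ is $\C(x)\otimes\cP'$, for a non-zero $G$-stable subspace $\cP'$ of some dimension $w\le h$. The elements $P,\dots,\sigma^{w-1}P$ are a basis of this span. Let $\mathcal W(x)\ne0$ be the determinant of their coordinates in a basis of $\cP'$. These coordinates have a common denominator which is independent of $P$ and $L$ and has only integer zeros. Their numerators have degree at most $M+O(1)$. Thus $\mathcal W$ has at most $hM+O(1)$ zeros, where $O(1)$ is independent of $P$ and $L$.

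By Lemma~\ref{prune}(i), there are more than $R$ elements $\alpha\in S$ such that $\cP'$ does not vanish on $Gu_\alpha$. Since $\cP'$ is $G$-stable, evaluation at each $u_{\alpha,j}$ is then a non-zero linear form on $\cP'$. For $0\le j<L-h$ and $0\le l<w$, we have
$$(\sigma^lP)(\alpha+j,u_{\alpha,j})=P(\alpha+j+l,u_{\alpha,j+l})=0.$$
Therefore $\mathcal W(\alpha+j)=0$. This gives $R(L-h)\le RL/2+O(1)$, which is false for large $L$.
\end{proof}

By Lemma~\ref{height}, each $u_{\alpha,j}$ with $\alpha\in S$ and $0\le j<L$ has a non-zero rational multiple $v_{\alpha,j}$ whose coordinates are integers of size at most $Q^{C_3L}$. Since $d\le K^2$, \eqref{Mlarge} gives
\begin{equation}\label{mubound}
|\mu_i(v_{\alpha,j})|\le Q^{C_3dL}\le e^M.
\end{equation}
By Lemma~\ref{zero}, we can choose $N$ pairs $(x_\lambda,v_\lambda)$ among the $(\alpha+j,v_{\alpha,j})$ so that the matrix
$$\mathsf X:=\left(\binom{x_\lambda}{a}\mu_i(v_\lambda)\right)$$
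is invertible. Its rows are indexed by $\lambda$, and its columns by the pairs $(a,i)$ with $0\le a<M$ and $1\le i\le h$. Applying \eqref{binom} to each row, we obtain
\begin{equation}\label{lower}
\log|\det\mathsf X|\ge-2MN\log Q.
\end{equation}

The relations \eqref{vanish} force an estimate in the opposite direction.

\begin{lemma}\label{upper}
We have $\log|\det\mathsf X|\le(4-K/12)MN$.
\end{lemma}

\begin{proof}
Multiply a basis of $\cP_{d-1}(S)$ by $\ell_x$, and expand the products in the $\mu_i$. By Lemma~\ref{prune}(ii), the resulting $h'\times h$ matrix has an $h'\times h'$ minor $\Theta(x)$ which is not identically zero. We may assume that this minor uses the first $h'$ columns. By \eqref{vanish} and Cramer's rule, there are entire functions $\Xi_{il}$ such that
\begin{equation}\label{elim}
\Theta(x_\lambda)\mu_i(v_\lambda)=\sum_{l>h'}\Xi_{il}(x_\lambda)\mu_l(v_\lambda)\qquad(i\le h')
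\end{equation}
for all $\lambda$. Both $\Theta$ and the $\Xi_{il}$ are independent of $L$ and are $O(e^{C_1h|x|})$.

By Jensen's formula, $\Theta$ has at most $C_4hL$ zeros in $|x|\le8L$, counted with multiplicity. By Cartan's lower bound for the modulus of an entire function \cite[Lecture~11]{Le}, we have $|\Theta(x)|\ge e^{-C_4hL}$ on this disc outside a union of discs whose radii sum to at most $L$. In particular, the lower bound holds on some circle $|x|=\varrho$ with $4L\le\varrho\le8L$.

For $p(x)=\binom xa$ with $a<M$, define on $|x|<\varrho$
$$p^\sharp(x):=\frac1{2\pi i}\int_{|w|=\varrho}\frac{p(w)}{\Theta(w)}\frac{dw}{w-x},\qquad p^\flat:=p-\Theta p^\sharp.$$
The function $p^\flat/\Theta$ is the sum of the principal parts of $p/\Theta$ in the disc. Hence all the $p^\flat$ lie in one space of dimension at most $C_4hL$. For $i\le h'$, \eqref{elim} lets us rewrite the entries of $\mathsf X$ as
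\begin{equation}\label{rewrite}
p(x_\lambda)\mu_i(v_\lambda)=p^\flat(x_\lambda)\mu_i(v_\lambda)+\sum_{l>h'}(p^\sharp\Xi_{il})(x_\lambda)\mu_l(v_\lambda).
\end{equation}
We have $|\binom xa|\le2^{|x|+a}$. So on $|x|\le2L$ the functions $p$ and $p^\sharp\Xi_{il}$ are bounded by $2^Me^{C_5hL}$, and this is at most $e^M$ by \eqref{Mlarge}.

Let $T:=\lfloor KM/4\rfloor$. Replace each $p^\sharp\Xi_{il}$ in \eqref{rewrite}, and each $p$ in the columns with $i>h'$, by its Taylor polynomial of degree less than $T$ at $0$. Call the resulting matrix $\mathsf A$, and put $\mathsf B:=\mathsf X-\mathsf A$. Since $|x_\lambda|\le L$, Cauchy's inequality and \eqref{mubound} bound the entries of $\mathsf B$ by $2h\cdot2^{-T}e^{2M}\le2^{-T}e^{3M}$. The entries of $\mathsf A$ are then at most $2e^{3M}$.

Every column of $\mathsf A$ is a linear combination of the vectors $(p^\flat(x_\lambda)\mu_i(v_\lambda))_\lambda$ with $i\le h'$ and the vectors $(x_\lambda^a\mu_l(v_\lambda))_\lambda$ with $a<T$ and $l>h'$. By \eqref{Mlarge} and Lemma~\ref{prune}(iii),
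$$\operatorname{rank}\mathsf A\le C_4h^2L+(h-h')T\le N/4+N/4.$$
Now expand $\det(\mathsf A+\mathsf B)$ by multilinearity in the columns. Only the terms with at least $N/2$ columns from $\mathsf B$ survive. Hence
$$|\det\mathsf X|\le2^NN!\,(2e^{3M})^N\,2^{-TN/2}.$$
The lemma follows, because $\log N=o(M)$ as $L\to\infty$ and $(\log2)/8>1/12$.
\end{proof}

Lemma~\ref{upper} and \eqref{lower} give $K\le48+24\log Q$. This contradicts $K\ge100\log Q$, so \eqref{hyp} is false. Since $K^2HR=O((\log Q)^{6r+6})$, we have proved our main result.

\begin{theorem}\label{main}
Let $k\ge4$ be even, let $\delta\ge1$, and let $\cV\subset\C$ be a $\Q$-subspace of finite dimension $s\ge1$. Put $r:=s\binom{n(k-1)+\delta}{\delta}$. For $Q\ge3$, all but $O_{k,\delta,s}\big((\log Q)^{6r+6}\big)$ of the $\alpha\in\Q\cap(0,1)$ with denominator at most $Q$ have the following property. Every polynomial of degree at most $\delta$, with coefficients in $\cV$, which vanishes at the matrix $Y(\alpha)$ of critical $L$-values vanishes on the whole orbit $\GSp_n(\C)\,Y(\alpha)$.
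\end{theorem}

\section{Critical values and mock modular coefficients}\label{appl}

We apply Theorem~\ref{main} with $n\delta$ in place of $\delta$ and with $\cV:=\Q+\Q\pi+\dots+\Q\pi^\delta$. Throughout this section, $\alpha$ is not exceptional for these data. Since $\pi$ is transcendental, numbers which are not $\delta$-independent satisfy a non-zero polynomial $\Psi$ of degree at most $\delta$ with coefficients in $\cV$.

\subsection{The case of a fixed critical point}

\begin{proof}[Proof of Theorem~\ref{thmL}(i)]
Modulo exact forms, $h_1,\dots,h_n$ are obtained from $\mathbf e(\alpha)$ by a matrix in $\GL_n(\Q)$. So it suffices to show that the entries of the $m$-th column $y$ of $Y(\alpha)$ are $\delta$-independent. This column is non-zero, because $\Lambda(f_\alpha,m)>0$. If $\Psi(y)=0$, then $\Psi$ vanishes on $Gy=\C^n\setminus\{0\}$, and hence $\Psi=0$.
\end{proof}

\subsection{The case of a fixed form}

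\begin{proof}[Proof of Theorem~\ref{thmL}(ii)]
We have $f\equiv v\,\mathbf e(\alpha)$ for a non-zero row vector $v\in\Q^n$, and the critical values of $f$ are the entries of $vY(\alpha)$. Let $Y'$ consist of linearly independent columns of $Y(\alpha)$. If $\Psi(vY')=0$, then $\Psi(v\tau Y')=0$ for all $\tau\in G$. As $v\tau$ runs through all non-zero row vectors, this forces $\Psi=0$. So the entries of $vY'$ are $\delta$-independent.

By Lemmas~\ref{period} and~\ref{symp}, $Y(\alpha)$ has rank $n$. This proves the first assertion. If $k\ge8$, then $f_\alpha$ and $f_{\alpha+1}$ are holomorphic cusp forms. The minor of $Y(\alpha)$ given by these two rows and by columns $m<m'$ is
$$\iint_{0<y<y'}f_\alpha(iy)f_\alpha(iy')\,\big(t(iy')-t(iy)\big)\,(yy')^{m-1}\big((y')^{m'-m}-y^{m'-m}\big)\,dy\,dy'.$$
It is negative, since $t(iy)$ is strictly decreasing. Hence any two columns are independent.
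\end{proof}

\subsection{The case of harmonic Maass forms}

A harmonic Maass form of weight $2-k$ and character $\chi_\alpha$ is a smooth function $F$ on $\HH$ which transforms with this weight and character and is annihilated by the Laplacian $\Delta_{2-k}$. We also require each of $F$ and $F|W$ to differ from a finite sum of negative powers of $q$, its principal part, by an exponentially decaying function.

For a holomorphic cusp form $h\in S_k(-\alpha)$, put
$$h^*(z):=\kappa\int_{-\bar z}^{i\infty}h(w)(w+z)^{k-2}dw.$$
By the standard theory \cite{BF,BOR}, every $F$ can be written as $F=\widetilde f+h^*$. Here $f=D^{k-1}F\in S_k^!(\alpha)$, and $h\in S_k(-\alpha)$ is a fixed non-zero multiple of $\overline{(\xi_{2-k}F)(-\bar z)}$. The holomorphic part of $F$ is $\widetilde f$. Both operators commute with $W$, so
\begin{equation}\label{FW}
(\widetilde f+h^*)|W=\widetilde{f|W}+(h|W)^*.
\end{equation}
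Conversely, any pair $(f,h)$ satisfying \eqref{FW} defines a harmonic Maass form, because $\widetilde f+h^*$ then transforms correctly under both generators of $\Gamma$.

The substitution $w\mapsto Ww$ gives
$$h^*-(h|W)^*|W=\kappa\int_0^{i\infty}h(w)(w+z)^{k-2}dw.$$
Comparing with \eqref{per}, we see that \eqref{FW} is equivalent to
\begin{equation}\label{flip}
\Lambda(f,m)=(-1)^m\Lambda(h,m)\qquad(1\le m\le k-1).
\end{equation}
In level one, this relation is due to Bringmann, Guerzhoy, Kent and Ono \cite{BGKO}.

Let $Y_1$ and $Y_2$ consist of the first and the last $g$ rows of $Y(\alpha)$, respectively. Thus $Y_1$ contains the critical values of the basis $f_\alpha,\dots,f_{\alpha+g-1}$ of $S_k(\alpha)$. Let $Y_1^\vee$ be the matrix whose $m$-th column is $(-2)^{-m}$ times the $(k-m)$-th column of $Y_1$. We have $S_k(-\alpha)=S_k(\alpha)|W$ and, by \eqref{defL},
$$\Lambda(f|W,m)=i^k2^{k/2-m}\Lambda(f,k-m).$$
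So the rows of $Y_1^\vee$ are the vectors $((-1)^m\Lambda(h,m))_m$, as $h$ runs through a basis of $S_k(-\alpha)$.

\begin{lemma}\label{ES}
The $2g$ rows of $Y_1$ and $Y_1^\vee$ are linearly independent.
\end{lemma}

\begin{proof}
A dependence gives holomorphic cusp forms $f$ and $h$, not both zero, which satisfy \eqref{flip}. Then $F=\widetilde f+h^*$ is a harmonic Maass form with no principal parts. By Stokes' theorem, as in \cite[Proposition~3.5]{BF}, the Petersson norm of $\xi_{2-k}F$ vanishes, so $h=0$. Now $F$ is a holomorphic form of negative weight, so $f=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmock}]
Write $F=\widetilde f+h^*$, where $h\ne0$. Some rational linear combination $\phi$ of the forms $f_{\alpha-j}$ ($j\ge1$) has the same principal part at $\infty$ as $f$. It vanishes at the cusp $0$ by \eqref{fW}. Therefore
$$f=\phi+\sum_{j=0}^{g-1}\beta_jf_{\alpha+j}$$
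for a row vector $\beta\in\C^g$. Write $\phi\equiv(v_1,v_2)\,\mathbf e(\alpha)$ with $v_1,v_2\in\Q^g$, and put $b:=v_1+\beta$. The coefficients $c^+(\alpha+j)=(\alpha+j)^{1-k}a_f(\alpha+j)$, for $0\le j<g$, are obtained from $b$ by an invertible affine map defined over $\Q$. So it suffices to prove that the entries of $b$ are $\delta$-independent.

By \eqref{flip}, there is a non-zero row vector $c\in\C^g$ such that
\begin{equation}\label{lin}
bY_1+v_2Y_2=cY_1^\vee.
\end{equation}
Lemma~\ref{ES} shows that $v_2\ne0$. It also lets us choose $n$ columns in which \eqref{lin} can be solved for $(b,c)$ by Cramer's rule. We obtain $b=\mathsf b(Y(\alpha))$, where $\mathsf b$ is a vector of rational functions over $\Q$. Its numerators and its common denominator $\mathsf d$ have degree at most $n$. The polynomial $\mathsf d$ involves only the first $g$ rows and is non-zero at $Y(\alpha)$.

Suppose that $\Psi(b)=0$. The polynomial $\mathsf d^\delta\,\Psi(\mathsf b)$ has degree at most $n\delta$, has coefficients in $\cV$, and vanishes at $Y(\alpha)$. By Theorem~\ref{main}, it vanishes at $\tau Y(\alpha)$ for $\tau=\sm I_g&0\\ \Sigma&I_g\esm$, where $\Sigma$ is any symmetric complex matrix. Such a $\tau$ fixes $Y_1$ and replaces $Y_2$ by $Y_2+\Sigma Y_1$. By \eqref{lin}, it replaces $b$ by $b-v_2\Sigma$. Since $v_2\ne0$, these vectors fill $\C^g$. Hence $\Psi=0$.
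\end{proof}

\end{document}
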